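\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,algorithm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{topsep=4pt,itemsep=2pt,parsep=0pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\Off}{\operatorname{Off}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathsf D}
\title{A Few Samples Are Enough: Prophet Inequalities\\
and Secretary Algorithms for Subadditive Buyers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
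We show that $O(1/\eps)$ samples per buyer suffice for a
$(4+\eps)$-competitive prophet inequality in combinatorial auctions
with subadditive valuations. The ratio $4$ is the best known even
when the distributions are given, and approaching it previously
took polynomially many samples. Our sample bound is independent
of the numbers of buyers and items.

\smallskip
Up to an arbitrarily small additive term, our ratio with $N\geq2$
samples is $4+4N/(N-1)^2$. For three samples this is $7$, improving
on $30$. With one sample we obtain $20$, improving on $120$.
These bounds hold for every fixed, unknown arrival order. We also
obtain ratio $24$ for the secretary problem, and ratio $40$ with
one sample against an almighty adversary. We do not claim
polynomial running time.

\smallskip
Our main algorithm adapts the distribution-preserving reference
states recently used for matroid secretary and single-sample matroid
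prophet inequalities. Each item has its own reference state, which
remains distributed as one fresh profile of bids. A common symmetry
couples the states and turns this guarantee for single items into
a guarantee for bundles.
\end{abstract}

\section{Introduction}

In the classical prophet inequality~\cite{KS78}, one item is offered
to buyers who arrive one by one with independent values. A seller
who knows their distributions can obtain half of the expected
maximum. In an \emph{online combinatorial auction}, there are $m$
items and $n$ buyers with valuations over bundles, and each buyer
must immediately receive a subset of the remaining items. An
algorithm is \emph{$c$-competitive} if its expected welfare is at
least $1/c$ times the expected offline optimum. Feldman, Gravin,
and Lucier~\cite{FGL15} extended the ratio $2$ to XOS valuations.

Subadditive valuations, the most general standard model of
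preferences without complements, have proved much harder.
D\"utting, Kesselheim, and Lucier~\cite{DKL20} obtained ratio
$O(\log\log m)$, and Correa and Cristi~\cite{CC23} obtained the
first constant, $6+\eps$. The best known ratio is $4$, due to Kroll,
MacRury, Reiffenh\"auser, and Sundaram~\cite{KMRS26}, and the ratio
$2$ is impossible~\cite{CZ26,KMRS26}.

A seller usually has samples rather than distributions~\cite{AKW14}.
For subadditive buyers, the known sample-based guarantees lie at two
extremes. Kroll et al.~\cite{KMRS26} reach $4+\eps$ with polynomially
many samples per buyer. Chawla and Dang~\cite{CD26b} use only
constantly many, but their ratios are $30$ with three samples and
$120$ with one. Can the ratio $4+\eps$ be reached with a number of
samples that does not grow with the market?

We answer this question affirmatively. Our starting point is the
single-sample matroid algorithm of Abdi, Banihashem, Hajiaghayi,
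Huang, Mittal, and Singla~\cite{ABHHMS26}. It stores one value per
element, initially the sample, and replaces some samples by real
values, even after rejections, so that the stored vector remains a
fresh product draw. We keep one such reference state for every item.

\subsection{Results}

\begin{theorem}[Few samples; informal Theorem~\ref{thm:samples}]
For every $\eps>0$, there is a $(4+\eps)$-competitive algorithm for
subadditive buyers that uses $\lceil4/\eps\rceil+2$ samples per
buyer. One, two, and three samples give ratios $20+\eps$, $12+\eps$,
and $7+\eps$, respectively.
\end{theorem}

Here the arrival order is fixed in advance and is unknown to the
algorithm. The single-sample result of Chawla and Dang also allows
orders chosen after the valuations are drawn. We improve their
ratio in that model as well.

\begin{theorem}[Other arrival models; informal
Theorems~\ref{thm:secretary} and~\ref{thm:almighty}]
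For subadditive buyers, there is a $(24+\eps)$-competitive secretary
algorithm. There is also a $(40+\eps)$-competitive single-sample
algorithm against an adversary who chooses the order after seeing
all samples, valuations, and coins.
\end{theorem}

\noindent\textbf{Scope.}
We do not determine the optimal ratio, which is open even for known
distributions. Like the algorithm of~\cite{CD26b}, ours solve
exponential-size linear programs, whereas the algorithm
of~\cite{KMRS26} is efficient given demand queries. We do not
consider incentives.

\subsection{Technical overview}

Each buyer requests a tentative bundle and places random scores on
its items, and each item is then allocated by comparing scores. For
a subadditive buyer, receiving each requested item with constant
probability is not enough. For example, let the items be the nonzero
vectors of $\mathbb F_2^d$, and let $v(S)$ be the least number of
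sets $\{x:\langle a,x\rangle=1\}$ that cover $S$. The full set has
value $d$. A random set of this form contains each item with
probability $1/2$ but has value at most $1$.

\smallskip\noindent\textbf{Alternating updates
(Section~\ref{sec:alternating}).}
Every buyer has a sample bid and a real bid. Each item reads exactly
one of them, and switches between the sample side and the real side
whenever it reads a new maximum. The side is determined before the
buyer arrives, so the bids read by one item form a fresh product
draw. This is our version of the snapshot lemma of~\cite{ABHHMS26}.

The alternation has a second property. Exchanging all earlier sample
and real bids, and changing the initial side, preserves every
threshold and reverses the side of \emph{every item simultaneously}.
The items on which a buyer beats the thresholds therefore split into
two identically distributed parts, and she receives one of them.

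\smallskip\noindent\textbf{Exact cancellation
(Section~\ref{sec:guarantee}).}
The scores of~\cite{CD26b} guarantee a buyer half of her tentative
value, plus her own scores, minus the thresholds on her bundle. By
the snapshot lemma, each threshold is a maximum over a single
profile. If a scored item attracts at most one other request in
expectation, the last two terms cancel across buyers, leaving the
ratio $4$. A static threshold leads instead to a maximum over two
profiles, and this analysis then loses another factor of $2$.

\smallskip\noindent\textbf{Bundles from samples
(Section~\ref{sec:samples}).}
Following~\cite{CD26b}, each tentative bundle comes from an optimal
allocation for a private random profile assembled from samples. We
reduce contention to a condition on a single buyer. With $N$ samples,
the condition holds after discarding an $O(1/N)$ fraction of buyers.

\begin{table}[htbp]
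\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Samples per buyer}&\textbf{Order}&\textbf{Earlier ratio}&
\textbf{This paper}\\
\midrule
Polynomially many & fixed & $4+\eps$ \cite{KMRS26} & \\
$\lceil4/\eps\rceil+2$ & fixed & $30$ \cite{CD26b} & $4+\eps$\\
$3$ & fixed & $30$ \cite{CD26b} & $7+\eps$\\
$2$ & fixed & $120$ \cite{CD26b} & $12+\eps$\\
$1$ & fixed & $120$ \cite{CD26b} & $20+\eps$\\
$1$ & chosen after the draws & $120$ \cite{CD26b} & $40+\eps$\\
None (secretary) & random & $120$, via \cite{CD26b} & $24+\eps$\\
\bottomrule
\end{tabular}
\caption{Guarantees for subadditive buyers. The earlier secretary
bound follows from the three-sample Game of Googol theorem
of~\cite{CD26b} by making three of each buyer's four valuations zero.}
\end{table}

\subsection{Related work and roadmap}

\noindent\textbf{Subadditive allocation.}
Covering a bundle by identically distributed random subsets goes back
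to Feige's offline $2$-approximation~\cite{Fei09}. Feldman, Fu,
Gravin, and Lucier~\cite{FFGL13} used a similar symmetry for
simultaneous auctions. Correa and Cristi~\cite{CC23} introduced random
scores and a \emph{mirror lemma} for the online problem, and MacRury
et al.~\cite{MNP26} made this approach efficient. Kroll et
al.~\cite{KMRS26} sharpened the mirror lemma and designed scores for
the resulting threshold distribution. All three online algorithms
use static thresholds and scores that depend on the distributions.

\smallskip\noindent\textbf{Sample-based prophet inequalities.}
One sample gives the optimal ratio $2$ for a single
item~\cite{RWW20} and for matroids~\cite{ABHM26,ABHHMS26}. For XOS
buyers, D\"utting et al.~\cite{DKLRS24} gave the first single-sample
constant, which was improved in~\cite{CD26a}. Rubinstein and
Singla~\cite{RS26} obtained a truthful ratio $2+\eps$ for XOS buyers
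from $O_\eps(\log\log m)$ samples. The work closest to ours
is~\cite{CD26b}. We use its score generator and generalize its
contention argument.

\smallskip\noindent\textbf{Roadmap.}
Section~\ref{sec:alternating} gives the online allocation rule.
Section~\ref{sec:samples} constructs its bids from samples.
Section~\ref{sec:extensions} treats the other arrival models.

\section{Online Allocation via Alternating Updates}
\label{sec:alternating}

We first suppose that tentative bundles are given, and show how to
retain a quarter of their value online.

\subsection{Preliminaries}

Let $M$ be the set of items. A \emph{valuation} is a monotone function
$v:2^M\to\R_{\geq0}$ with $v(\emptyset)=0$ and
$v(S\cup T)\leq v(S)+v(T)$. We write $0$ for the zero valuation and
$p(X)=\sum_{j\in X}p_j$ for $p\in\R^M$. An empty maximum is zero.
Fix $\delta\in(0,1/2)$ throughout.

The next lemma is due to Chawla and Dang, building on~\cite{FFGL13}.
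We include its short proof.

\begin{lemma}[Prior-free scores~\cite{CD26b}]\label{lem:scores}
For every valuation $v$ and $X\subseteq M$, there is a finitely
supported distribution $\varphi(v,X)$ on vectors
$q\in[0,2v(X)]^M$ that vanish outside $X$, such that for every
$p\in\R_{\geq0}^M$,
\[
\E\bigl[v(\{j:q_j>p_j\})\bigr]
\geq\bigl(\tfrac12-\delta\bigr)v(X)+\E[q(X)]-p(X).
\]
\end{lemma}
\begin{proof}
Let $V=v(X)$. If $V=0$, take $q=0$. Otherwise let
$\eta=V/\lceil|X|/\delta\rceil$ and $G=\{0,\eta,\ldots,V\}^X$.
Consider the zero-sum game on $G\times G$ with payoff
\[
U(x,y)=v(\{j\in X:x_j\geq y_j\})-x(X)+y(X).
\]
Subadditivity gives $U(x,y)+U(y,x)\geq V$, so copying the opponent's
mixed strategy earns at least $V/2$. By the minimax theorem, some
random $x\in G$ satisfies $\E[U(x,y)]\geq V/2$ for every
$y\in G$.\footnote{Choosing the lexicographically smallest such
distribution makes $\varphi$ measurable in $v$.}
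Set $q_j=x_j+\eta$ for $j\in X$, so $q(X)\leq x(X)+\delta V$.

If $p_j\leq V$ for all $j\in X$, round $p$ down to $y\in G$. Then
$x_j\geq y_j$ implies $q_j>p_j$, and $y(X)\leq p(X)$. The claim
follows from $\E[U(x,y)]\geq V/2$. Otherwise $p(X)>V$. Taking $y=0$
shows that $\E[x(X)]\leq V/2$, so the right side of the claim is
negative.
\end{proof}

\subsection{The algorithm}

\paragraph{Model.}
A \emph{bid} is a triple $(v,X,q)$ consisting of a valuation, a
tentative bundle, and a nonnegative score vector. Buyer $i$ has a
\emph{sample bid} $B_i^0$, known before any arrivals, and a
\emph{real bid} $B_i^1=(v_i,X_i,q_i^1)$, revealed when she arrives.
Write $q_i^0$ for the scores of $B_i^0$.

\begin{definition}[Paired bids]\label{def:paired}
The bids are \emph{paired} if $\E[v_i(M)]<\infty$ for all $i$ and
there is a random variable $\Omega$ with the following properties.
\begin{enumerate}[label=(\roman*)]
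\item Conditional on $\Omega$, the pairs $(B_i^0,B_i^1)$ are
independent across buyers, and each has the same distribution as
$(B_i^1,B_i^0)$.
\item Conditional on $(\Omega,v_i,X_i)$, the vector $q_i^1$ has
distribution $\varphi(v_i,X_i)$.
\end{enumerate}
They have \emph{contention at most $\kappa$} if, for every buyer $k$
and item $j$,
\begin{equation}\label{eq:contention}
\E\Bigl[q^1_{kj}\sum_{i\ne k}\ind\{j\in X_i\}\Bigr]
\leq\kappa\,\E[q^1_{kj}].
\end{equation}
\end{definition}

The expectations in \eqref{eq:contention} average over $\Omega$.
An item may be heavily requested for particular values of $\Omega$.

\medskip\noindent\textbf{Algorithm.}
Fix the arrival order, and number the buyers $1,\ldots,n$
accordingly. Each item $j$ has a \emph{level} $h_j$ and a
\emph{side} $c_j\in\{0,1\}$. The side specifies which bid of the
next buyer the item reads, and the level is the largest score it has
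read. The algorithm uses only the set of buyers who have not yet
arrived, so it need not know the order.

\begin{algorithm}[htbp]
\caption{Alternating Updates}\label{alg:main}
\begin{itemize}[leftmargin=*]
\item Draw one independent fair bit $\xi$. Set $h_j=0$ and $c_j=\xi$
for every item $j$.
\item When buyer $i$ arrives:
\begin{enumerate}
\item For every $j$, set
$\theta_{ij}=\max\{h_j,\ \max_{k>i}q^0_{kj}\}$.
\item Allocate
$A_i=\{j:c_j=1\text{ and }q^1_{ij}>\theta_{ij}\}$.
\item For every $j$ with $q^{c_j}_{ij}>h_j$, whether or not
$j\in A_i$, set $h_j\gets q^{c_j}_{ij}$ and then $c_j\gets1-c_j$.
\end{enumerate}
\end{itemize}
\end{algorithm}

\begin{theorem}\label{thm:rounding}
For paired bids with contention at most $1$,
Algorithm~\ref{alg:main} allocates disjoint bundles and satisfies
\[
\sum_i\E[v_i(A_i)]\geq\frac{1-2\delta}{4}\sum_i\E[v_i(X_i)].
\]
\end{theorem}

\begin{lemma}[Feasibility]\label{lem:feasible}
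Every item is allocated at most once.
\end{lemma}
\begin{proof}
Suppose $j\in A_i$. Step~3 then sets $h_j=q^1_{ij}$ and $c_j=0$.
This level exceeds $q^0_{kj}$ for every $k>i$. Hence the item is
never updated again, its side stays $0$, and it belongs to no
later $A_k$.
\end{proof}

\subsection{The snapshot lemma}

The reference state of item $j$ holds one bid per buyer: the bid that
$j$ read if the buyer has been processed, and her sample bid
otherwise. The \emph{snapshot} $C_{ij}$ is this state just before
buyer $i$ arrives, with coordinate $i$ omitted. Thus $\theta_{ij}$
is the largest score on $j$ in $C_{ij}$.

\begin{lemma}[Snapshot lemma]\label{lem:snapshot}
Fix $i$ and $j$. Conditional on $\Omega$, the snapshot $C_{ij}$ has
the same distribution as $(B_k^1)_{k\ne i}$. In particular,
\begin{equation}\label{eq:threshold}
\E[\theta_{ij}\mid\Omega]\leq\sum_{k\ne i}\E[q^1_{kj}\mid\Omega].
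\end{equation}
\end{lemma}
\begin{proof}
Condition on $\Omega$. For $k<i$, the side that $j$ reads at step $k$
is determined by $\xi$ and the first $k-1$ pairs. Conditional on these,
both bids of buyer $k$ have the distribution of $B_k^1$, by
Definition~\ref{def:paired}(i). The bid that $j$ reads therefore has
this distribution, independently of the bids it read earlier. The
coordinates $k>i$ are sample bids, which have the required
distributions and are independent of each other and of the first
$i-1$ steps. Bounding the maximum by the sum gives
\eqref{eq:threshold}.
\end{proof}

Different items generally have different snapshots, and
Lemma~\ref{lem:snapshot} says nothing about their joint distribution.
The next lemma supplies the one joint property that we need. Let
\[
W_i=\{j:q^1_{ij}>\theta_{ij}\}.
\]

\begin{lemma}[Simultaneous reversal]\label{lem:mirror}
For every buyer $i$, we have $\E[v_i(A_i)]\geq\frac12\E[v_i(W_i)]$.
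\end{lemma}
\begin{proof}
Define a second execution by exchanging $B_k^0$ and $B_k^1$ for every
$k<i$ and replacing $\xi$ by $1-\xi$. This preserves the joint
distribution of the inputs and does not change $B_i^1$. If $A_i'$ is
the bundle of buyer $i$ in the second execution, then
$\E[v_i(A_i')]=\E[v_i(A_i)]$.

We claim that before each step $k\leq i$, every item has equal levels
and opposite sides in the two executions. This holds initially. If it
holds before a step $k<i$, then each item reads opposite sides of an
exchanged pair, and so reads the same bid. It is updated in both
executions or in neither, which preserves the claim.

The sample bids of buyers $k>i$ are unchanged. Hence both executions
have the same vector $\theta_i$ and the same set $W_i$. Each item of
$W_i$ has side $1$ in exactly one of them, so $A_i\cup A_i'=W_i$.
Subadditivity gives $v_i(A_i)+v_i(A_i')\geq v_i(W_i)$, and we take
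expectations.
\end{proof}

\subsection{The competitive guarantee}\label{sec:guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
Feasibility is Lemma~\ref{lem:feasible}. The vector $\theta_i$ is
determined by $\xi$ and the other buyers' bids, so it is independent
of $B_i^1$ conditional on $\Omega$. We may therefore condition on
$(\Omega,v_i,X_i,\theta_i)$ and apply Lemma~\ref{lem:scores} with
$p=\theta_i$. Averaging gives
\begin{equation}\label{eq:buyer}
\E[v_i(W_i)]\geq\bigl(\tfrac12-\delta\bigr)\E[v_i(X_i)]
+\E[q_i^1(X_i)]-\E[\theta_i(X_i)].
\end{equation}
All terms are finite, since $q^1_{kj}\leq2v_k(M)$. By conditional
independence, \eqref{eq:threshold}, and \eqref{eq:contention},
\begin{equation}\label{eq:cancel}
\begin{aligned}
\sum_i\E[\theta_i(X_i)]
&=\sum_j\sum_i\E\bigl[\Pr[j\in X_i\mid\Omega]\,
       \E[\theta_{ij}\mid\Omega]\bigr]\\
&\leq\sum_j\sum_i\sum_{k\ne i}\E\bigl[\Pr[j\in X_i\mid\Omega]\,
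       \E[q^1_{kj}\mid\Omega]\bigr]\\
&=\sum_j\sum_k\E\Bigl[q^1_{kj}\sum_{i\ne k}\ind\{j\in X_i\}\Bigr]
\ \leq\ \sum_k\E[q^1_k(X_k)].
\end{aligned}
\end{equation}
Summing \eqref{eq:buyer} over $i$ now gives
$\sum_i\E[v_i(W_i)]\geq(\frac12-\delta)\sum_i\E[v_i(X_i)]$.
Lemma~\ref{lem:mirror} completes the proof.
\end{proof}

\begin{remark}[Known distributions]
If the distributions are known, draw all bids independently, with
bundles from an optimal solution of the ex-ante configuration LP.
Then $\sum_i\Pr[j\in X_i]\leq1$, so \eqref{eq:contention} holds with
$\kappa=1$. This recovers the ratio $4+\eps$ of~\cite{KMRS26}
without knowledge of the order, but also without their efficiency.
\end{remark}

\section{Prophet Inequalities from Few Samples}\label{sec:samples}

It remains to construct paired bids that have contention at most $1$
and nearly optimal tentative value.

\subsection{The algorithm}

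\paragraph{Model.}
The real valuation of buyer $i$ is drawn from an unknown distribution
$\D_i$. The algorithm receives $N$ samples from each $\D_i$ in advance,
and all draws are independent. Buyers arrive in a fixed unknown order,
revealing their identities and real valuations. Write $\OPT(z)$ for
the optimal welfare of a profile $z$, and $\OPT^\star$ for its
expectation under $\prod_i\D_i$, which we assume to be finite.

\begin{theorem}\label{thm:samples}
Let $r_1=1/5$, and let $r_N=(N-1)^2/(N^2-N+1)$ for $N\geq2$. With $N$
samples per buyer, there is an online algorithm whose expected welfare
is at least
\[
\frac{(1-2\delta)\,r_N}{4}\,\OPT^\star.
\]
\end{theorem}

For $N\geq2$, we have $4/r_N=4+4N/(N-1)^2$. For $N\geq3$, this is
strictly less than $4+4/(N-2)$. Hence $N=\lceil4/\eps\rceil+2$ and a
sufficiently small $\delta$ give ratio $4+\eps$.

\medskip\noindent\textbf{Splitting the samples.}
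Some samples are used to choose bundles, and others supply the sample
bids. A \emph{split} assigns to each buyer $\ell$, independently of
the other buyers, a \emph{record} $\Omega_\ell$ and two valuations
$(v_\ell^0,v_\ell^1)$ that are exchangeable conditional on
$\Omega_\ell$. The record and $v_\ell^0$ are known before any items are
allocated, and $v_\ell=v_\ell^1$ is either the real valuation or $0$.
The split also specifies how to draw a valuation $Z_\ell$, called a
\emph{probe}, using only $\Omega_\ell$ and fresh randomness.

Our algorithm makes each buyer \emph{active} independently with
probability $r_N$, and uses the following split.
\begin{center}\small
\begin{tabular}{@{}llll@{}}
\toprule
Samples & Status & $(v_\ell^0,v_\ell^1)$ & Probe\\
\midrule
$N\geq2$ & active & (last sample, real) &
uniform among the first $N-1$ samples\\
& inactive & $(0,0)$ & uniform among all $N$ samples\\
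\addlinespace
$N=1$ & active & (sample, real) & $0$\\
& inactive & $(0,0)$ & the sample or $0$, each with probability $1/2$\\
\bottomrule
\end{tabular}
\end{center}
The record consists of the status and the samples that a probe can
return.

Fix a measurable rule $\Off$ that maps each profile to an optimal
allocation and gives nothing to buyers with valuation $0$. Let
$\Off_i$ be the bundle of buyer $i$.

\begin{algorithm}[htbp]
\caption{Allocation from a Split}\label{alg:bids}
\begin{itemize}[leftmargin=*]
\item Form each bid $B_i^c$, for $c\in\{0,1\}$, with fresh randomness:
\begin{enumerate}
\item Draw a probe $Z_\ell$ for every buyer $\ell\ne i$.
\item Set $X=\Off_i(v_i^c,Z_{-i})$, draw $q\sim\varphi(v_i^c,X)$,
and let $B_i^c=(v_i^c,X,q)$.
\end{enumerate}
\item Run Algorithm~\ref{alg:main}, forming the sample bids in advance
and each real bid on arrival.
\end{itemize}
\end{algorithm}

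For every split, these bids are paired with
$\Omega=(\Omega_1,\ldots,\Omega_n)$. Indeed, conditional on $\Omega$,
the pairs of valuations are independent and exchangeable, and the same
randomized map is applied independently to both members of a pair.

\subsection{The contention lemma}

The bids share the same records, so the requests of different buyers
are correlated. The next lemma controls this correlation one buyer at
a time. It generalizes the three-sample competition bound
of~\cite{CD26b}.

\begin{lemma}[Contention]\label{lem:contention}
Let $Z_\ell,Z'_\ell$ be two probes drawn independently from the same
record. Suppose that, for every buyer $\ell$,
\begin{equation}\label{eq:domination}
\E[f(Z_\ell,v_\ell)]\leq\kappa\,\E[f(Z_\ell,Z'_\ell)]
\end{equation}
for every measurable $f\geq0$ with $f(\cdot,0)=0$. Then the bids have
contention at most $\kappa$.
\end{lemma}
\begin{proof}
Fix a buyer $k$ and an item $j$. Draw two probes $Z_\ell,Z'_\ell$ for
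every buyer. We do \emph{not} condition on $\Omega$; the triples
$(v_\ell,Z_\ell,Z'_\ell)$ are independent across buyers. Let
$g(v_k,Z_{-k})\geq0$ be the expected score on $j$ under
$\varphi(v_k,\Off_k(v_k,Z_{-k}))$, so that
$\E[q^1_{kj}]=\E[g(v_k,Z_{-k})]$.

Fix $i\ne k$. The real bids of $k$ and $i$ use separate probes from
the same records. Hence
\[
\E\bigl[q^1_{kj}\ind\{j\in X_i\}\bigr]
=\E\bigl[g(v_k,Z_{-k})\,\ind\{j\in\Off_i(v_i,Z'_{-i})\}\bigr].
\]
Condition on all triples except that of buyer $i$. The expression
inside the last expectation becomes a nonnegative function of
$(Z_i,v_i)$, and it vanishes when $v_i=0$. By \eqref{eq:domination},
we may replace $v_i$ by $Z'_i$ at the cost of a factor $\kappa$:
\[
\E\bigl[q^1_{kj}\ind\{j\in X_i\}\bigr]
\leq\kappa\,\E\bigl[g(v_k,Z_{-k})\,\ind\{j\in\Off_i(Z')\}\bigr].
\]
The allocation $\Off(Z')$ is the same for every $i$ and assigns $j$
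at most once. Summing over $i\ne k$ proves \eqref{eq:contention}.
\end{proof}

\begin{lemma}[Tentative value]\label{lem:value}
Let $r,b\in(0,1]$. Suppose each $v_\ell$ is distributed as a draw from
$\D_\ell$ that is kept with probability $r$ and otherwise replaced by
$0$. Suppose the same holds for each probe $Z_\ell$, with $b$ in place
of $r$. Then $\sum_i\E[v_i(X_i)]\geq r\,\OPT^\star$.
\end{lemma}
\begin{proof}
Both $v_i$ and $Z_i$ are independent of $Z_{-i}$, and the zero valuation
contributes nothing. Thus
\[
\sum_i\E[v_i(X_i)]=\frac rb\sum_i\E\bigl[Z_i(\Off_i(Z))\bigr]
=\frac rb\,\E[\OPT(Z)].
\]
We can generate $Z$ by drawing a full profile from $\prod_i\D_i$ and
keeping each buyer independently with probability $b$. Restricting an
optimal allocation of the full profile to the kept buyers shows that
$\E[\OPT(Z)]\geq b\,\OPT^\star$.
\end{proof}

\subsection{The competitive guarantee}

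\begin{proof}[Proof of Theorem~\ref{thm:samples}]
Write $r=r_N$. Lemma~\ref{lem:value} applies with $b=1$ when $N\geq2$
and with $b=2/5$ when $N=1$. The true welfare is at least
$\sum_iv_i(A_i)$. By Theorem~\ref{thm:rounding} and
Lemma~\ref{lem:contention}, it therefore suffices to verify
\eqref{eq:domination} with $\kappa=1$. Fix $\ell$ and $f$, and let
$Y,Y'$ be independent draws from $\D_\ell$.

\smallskip\noindent\emph{Case 1: $N\geq2$.}
An inactive buyer has $v_\ell=0$. For an active buyer, the probe and
the real valuation are independent draws from $\D_\ell$. Hence
$\E[f(Z_\ell,v_\ell)]=r\,\E[f(Y,Y')]$. Two probes choose different
sample indices with probability
\[
r\,\frac{N-2}{N-1}+(1-r)\,\frac{N-1}{N}
=\frac{(N-1)(N-2)+(N-1)}{N^2-N+1}=r.
\]
The status and the indices are independent of the sample values. On
this event, the probes are therefore distributed as $(Y,Y')$. Since
$f\geq0$, we obtain $\E[f(Z_\ell,Z'_\ell)]\geq r\,\E[f(Y,Y')]$.

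\smallskip\noindent\emph{Case 2: $N=1$.}
An active buyer has probe $0$, so
$\E[f(Z_\ell,v_\ell)]=\frac15\E[f(0,Y)]$. With probability
$\frac45\cdot\frac14=\frac15$, the buyer is inactive, the first probe
chooses $0$, and the second chooses the sample. Hence
$\E[f(Z_\ell,Z'_\ell)]\geq\frac15\E[f(0,Y)]$.
\end{proof}

\begin{remark}[Game of Googol]
For $N=1$, the proof needs only independence across buyers and
exchangeability of each buyer's sample and real valuation. The ratio
$20+\eps$ thus also holds in the Game of Googol~\cite{CCES20}, where an
adversary chooses two valuations per buyer and a fair coin decides
which one is real.
\end{remark}

\section{Extensions and Consequences}\label{sec:extensions}

Both extensions use the following split, with a parameter
$r\in(0,1/2)$. Each buyer is independently a \emph{pool buyer}, a
\emph{sample buyer}, or a \emph{real buyer}, with probabilities
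$1-2r$, $r$, and $r$. She has one valuation $w_\ell\sim\D_\ell$,
independent of her role. In the three roles, her pair
$(v_\ell^0,v_\ell^1)$ is $(0,0)$, $(w_\ell,0)$, and $(0,w_\ell)$,
respectively. A probe of a pool buyer is $w_\ell$ or $0$ with equal
probability, and every other probe is $0$. The record states only
whether she is a pool buyer and, if so, contains $w_\ell$.

The pair is exchangeable given the record, and Lemma~\ref{lem:value}
applies with $b=(1-2r)/2$. As in Case~2 above,
\[
\E[f(Z_\ell,v_\ell)]=r\,\E[f(0,w_\ell)],\qquad
\E[f(Z_\ell,Z'_\ell)]\geq\frac{1-2r}{4}\,\E[f(0,w_\ell)].
\]
The resulting bids are therefore paired, with
\begin{equation}\label{eq:roles}
\text{contention at most }\frac{4r}{1-2r}
\qquad\text{and}\qquad
\sum_i\E[v_i(X_i)]\geq r\,\OPT^\star.
\end{equation}

\subsection{The secretary problem}

Here the valuations are fixed and unknown, the order is uniformly
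random, and there are no samples.

\begin{theorem}\label{thm:secretary}
For every $\eps>0$, there is a $(24+\eps)$-competitive secretary
algorithm for subadditive buyers that knows only $n$ and $M$ in advance.
\end{theorem}
\begin{proof}
We interleave rejected and real arrivals as in~\cite{Sin26,ABHHMS26}.
Take $r=1/6$ and assign independent roles to positions $1,\ldots,n$.
Let $K$ be the number of positions that are not real. Give nothing to
the first $K$ arrivals, and place them in these positions in increasing
order. Later arrivals fill the real positions in increasing order.

For fixed roles, this is a bijection from arrival orders to placements
of buyers in positions. The placement is therefore uniform and
independent of the roles. Condition on it, identify buyers with their
positions, and let $\D_\ell$ be the point mass at the valuation in
position $\ell$. The roles remain independent, so \eqref{eq:roles}
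gives contention at most $1$ and tentative value at least
$\OPT^\star/6$.

All probes and sample bids can be formed after the first $K$ arrivals.
Now run Algorithm~\ref{alg:main} on the positions in order, receiving
the next arrival at each real position. At every other position, the
real bid has zero scores and receives nothing. Thus the algorithm is
online. By Theorem~\ref{thm:rounding}, its expected welfare is at least
$(1-2\delta)\OPT^\star/24$.
\end{proof}

\subsection{The almighty adversary}

An \emph{almighty} adversary chooses the order after seeing the
samples, real valuations, and coins. Lemmas~\ref{lem:snapshot}
and~\ref{lem:mirror} need a fixed order. Here we instead combine our
bids with the static thresholds of~\cite{RWW20,CC23,CD26b}.

\begin{theorem}\label{thm:almighty}
For every $\eps>0$, there is a $(40+\eps)$-competitive single-sample
algorithm for subadditive buyers against an almighty adversary. The
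guarantee also holds in the Game of Googol.
\end{theorem}
\begin{proof}
Take $r=1/10$. Let $w_\ell$ be the real valuation for real buyers and
the sample for all others. Draw the coins for every bid in advance, so
that the bids do not depend on the order. By \eqref{eq:roles},
contention is at most $1/2$ and tentative value is at least
$\OPT^\star/10$. Give each arriving buyer $i$ every remaining item $j$
with $q^1_{ij}>\max_kq^0_{kj}$, and call this bundle $A_i$.

Fix $i$ and define
\[
p^c_j=\max_{k\ne i}q^c_{kj},\qquad
\theta_{ij}=\max\{p^0_j,p^1_j\},\qquad
W_i=\{j:q^1_{ij}>\theta_{ij}\}.
\]
If $W_i\ne\emptyset$, then $i$ is a real buyer, so $q_i^0=0$ and the
threshold of item $j$ is $p_j^0$. In every order, she therefore receives
all of $\{j\in W_i:p^1_j\leq p^0_j\}$. Exchanging the two bids of every
other buyer preserves the distribution, fixes $v_i$ and $W_i$, and
exchanges $p^0$ with $p^1$. By monotonicity and subadditivity,
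$\E[v_i(A_i)]\geq\frac12\E[v_i(W_i)]$.

Conditional on $\Omega$, the vector $\theta_i$ is independent of
$B_i^1$, so \eqref{eq:buyer} holds. Inequality \eqref{eq:threshold}
holds with an extra factor $2$, which the contention bound $1/2$
cancels in \eqref{eq:cancel}. The expected welfare is thus at least
$(1-2\delta)\OPT^\star/40$.
\end{proof}

\medskip\noindent\textbf{Open problems.}
Is the ratio $4$ optimal for known distributions? Does one sample
already give $4+\eps$? Is a constant ratio possible with constantly
many samples and polynomially many demand queries?

\section*{Attribution and Methodology Statement}

The distribution-preserving reference state and its analysis through
snapshots come from~\cite{ABHHMS26} and its
predecessors~\cite{Sin26,ABHM26}. Exchanging samples with real values
to cover a bundle is the idea of the mirror lemma in~\cite{CC23}.
Lemma~\ref{lem:scores}, the private random profiles, and the comparison
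with a single allocation in Lemma~\ref{lem:contention} come
from~\cite{CD26b}. The new ingredients are the alternating update,
which provides the snapshot and mirror properties together, and the
splits that meet condition~\eqref{eq:domination}. This paper was written
by an AI model, and its proofs have not been formally verified.

{\small
\begin{thebibliography}{ABHHMS26}
\bibitem[ABHHMS26]{ABHHMS26} H.~Abdi, K.~Banihashem, M.~Hajiaghayi,
Z.~Huang, D.~Mittal, and S.~Singla. As easy as rank one: Optimal
algorithms for matroid secretary and single-sample matroid prophet.
arXiv:2611.08869, 2026.
\bibitem[ABHM26]{ABHM26} H.~Abdi, K.~Banihashem, M.~Hajiaghayi, and
D.~Mittal. On the strong matroid secretary conjecture and beyond.
arXiv:2609.19118, 2026.
\bibitem[AKW14]{AKW14} P.~Azar, R.~Kleinberg, and S.~M. Weinberg.
Prophet inequalities with limited information. In \emph{SODA}, 2014.
\bibitem[CC23]{CC23} J.~Correa and A.~Cristi. A constant factor prophet
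inequality for online combinatorial auctions. In \emph{STOC}, 2023.
\bibitem[CCES20]{CCES20} J.~Correa, A.~Cristi, B.~Epstein, and J.~Soto.
The two-sided Game of Googol and sample-based prophet inequalities.
In \emph{SODA}, 2020.
\bibitem[CD26a]{CD26a} S.~Chawla and T.~Dang. Single-sample prophet
inequalities: A combinatorial to single-item reduction.
arXiv:2610.03660, 2026.
\bibitem[CD26b]{CD26b} S.~Chawla and T.~Dang. A constant-factor
single-sample prophet inequality for subadditive valuations.
arXiv:2611.31685, 2026.
\bibitem[CZ26]{CZ26} A.~Cristi and J.~Zhang. The optimal competitive
ratio for subadditive online combinatorial auctions is less than $1/2$.
arXiv:2611.24920, 2026.
\bibitem[DKL20]{DKL20} P.~D\"utting, T.~Kesselheim, and B.~Lucier. An
$O(\log\log m)$ prophet inequality for subadditive combinatorial
auctions. In \emph{FOCS}, 2020.
\bibitem[DKLRS24]{DKLRS24} P.~D\"utting, T.~Kesselheim, B.~Lucier,
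R.~Reiffenh\"auser, and S.~Singla. Online combinatorial allocations and
auctions with few samples. In \emph{FOCS}, 2024.
\bibitem[Fei09]{Fei09} U.~Feige. On maximizing welfare when utility
functions are subadditive. \emph{SIAM Journal on Computing}, 39(1), 2009.
\bibitem[FFGL13]{FFGL13} M.~Feldman, H.~Fu, N.~Gravin, and B.~Lucier.
Simultaneous auctions are (almost) efficient. In \emph{STOC}, 2013.
\bibitem[FGL15]{FGL15} M.~Feldman, N.~Gravin, and B.~Lucier.
Combinatorial auctions via posted prices. In \emph{SODA}, 2015.
\bibitem[KMRS26]{KMRS26} T.~Kroll, C.~MacRury, R.~Reiffenh\"auser, and
S.~M. Sundaram. An efficient $1/4$-competitive prophet inequality for
subadditive combinatorial allocations. arXiv:2612.11643, 2026.
\bibitem[KS78]{KS78} U.~Krengel and L.~Sucheston. On semiamarts, amarts,
and processes with finite value. In \emph{Probability on Banach Spaces},
1978.
\bibitem[MNP$^+$26]{MNP26} C.~MacRury, R.~Neogi, K.~Pashkovich,
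S.~Singla, S.~M. Sundaram, and C.~Swamy. Efficient algorithms for online
subadditive combinatorial allocations. arXiv:2610.09050, 2026.
\bibitem[RS26]{RS26} A.~Rubinstein and S.~Singla. Improved combinatorial
auctions with and without samples. arXiv:2610.17517, 2026.
\bibitem[RWW20]{RWW20} A.~Rubinstein, J.~Z. Wang, and S.~M. Weinberg.
Optimal single-choice prophet inequalities from samples. In \emph{ITCS},
2020.
\bibitem[Sin26]{Sin26} S.~Singla. The matroid secretary conjecture is
true. arXiv:2609.14555, 2026.
\end{thebibliography}}

\end{document}
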